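# Linear layers and approximate secrecy capacity for interference channels with an eavesdropper

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-user interference channel with an external eavesdropper. For discrete memoryless channels, we enlarge the cooperative encoding region of Koyluoglu and El Gamal by letting the users share a linear code, and we achieve the new region with strong secrecy. On a binary-input example it equals the secrecy capacity region and doubles the earlier sum rate. For Gaussian channels with six arbitrary link strengths, we determine the secrecy capacity region to within a constant gap. The outer bound holds for all gains. The inner bound is within $O(1)+\log(1/\delta)$ bits of it outside a set of gains of measure $\delta$, and this order in $\delta$ is optimal. The secure generalized degrees of freedom region follows in every regime.

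## I. Introduction

Without secrecy, the Han–Kobayashi region [2] is within one bit of the capacity region of the Gaussian interference channel [3]. Much less is known when an eavesdropper is present. Koyluoglu and El Gamal [1] combined message splitting with jointly designed randomized codebooks and channel prefixing. To our knowledge, theirs is still the largest single-letter inner bound for the general discrete memoryless channel.

For Gaussian channels, He and Yener [4] obtained positive secure degrees of freedom with structured codes. Xie and Ulukus [5], [6] found the secure degrees of freedom region, which describes links of equal strength. Unequal strengths have been studied mainly when the second user is only a helper. For that problem, Fritschek and Wunder [7] gave bounds that meet in some ranges, and Chen and Geng [8] found the generalized degrees of freedom in the symmetric case. We know of no approximation of the capacity region for general strengths.

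This paper makes two contributions.

1) Theorem 1 strictly enlarges the region of [1, Theorem 1] and upgrades it to strong secrecy. The example that proves strictness also contradicts the sum-rate outer bound of [1, Theorem 3].

2) Theorem 5 gives matching inner and outer bounds for the Gaussian channel, up to a constant gap, for all link strengths.

Several ingredients come from earlier work. Using one linear code at two terminals goes back to Körner and Marton [9], and hiding a message in a sum of codewords appears in [4], [10]. The leakage analysis follows the resolvability method of [11], [12], and amplification of weak secrecy goes back to [13]. Constant gaps outside a small set of gains were introduced by Niesen and Maddah-Ali [14]. Discrete inputs with interference treated as noise were analyzed in [15]. Our Gaussian auxiliary variable adapts the independent-copy device of Telatar and Tse [16], and we average collision probabilities as in Kaufman's proof of the projection theorem [17]. The converse refines, level by level, the "secrecy penalty" and "role of a helper" lemmas of Xie and Ulukus (see [6]).

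Section II treats the discrete memoryless channel and Section III the Gaussian channel. Section IV concludes. The longer proofs are in the appendices.

## II. The Discrete Memoryless Channel

### A. Model and Notation

Logarithms are to base 2, $x^+=\max\{x,0\}$, and $\bar k=3-k$. Bold letters denote length-$n$ vectors.

The channel is $p(y_1,y_2,y_e|x_1,x_2)$. Transmitter $k\in\{1,2\}$ stochastically encodes a uniform message $W_k$ of rate $R_k$ for receiver $k$. The messages and the two encoders' randomness are independent. A rate pair is achievable if both error probabilities and $\frac1nI(W_1,W_2;\mathbf Y_e)$ can be made to vanish. The closure of the achievable pairs is $\mathbb C$. *Strong secrecy* means that $I(W_1,W_2;\mathbf Y_e)\to0$. Our inner bounds hold with strong secrecy, and our outer bounds assume only the weak requirement.

### B. Inner Bound

Consider distributions on finite alphabets of the form
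$$p(q)\prod_{k=1}^2p(c_k|q)\,p(s_k|q)\,p(o_k|q)\,p(a_k)\,p(x_k|c_k,s_k,o_k,a_k),$$
where $A_1,A_2$ are uniform on $\mathbb F_2^d$ for some $d\ge0$. Put
$$\Sigma=A_1\oplus A_2,\qquad \mathcal L=\{C_1,S_1,O_1,C_2,S_2,O_2\},\qquad \mathcal T_k=\{C_k,S_k,C_{\bar k},O_{\bar k}\}.$$

Each layer $U\in\mathcal L$ has a secret rate $R_U$ and a randomization rate $R_U^x$, with $R_{O_k}=0$. The linear layers have secret rates $R_{A_1},R_{A_2}$ and a single randomization rate $R^x_{A_1}$. Write $\rho=R_{A_1}+R_{A_2}+R^x_{A_1}$. All rates are nonnegative, and a set in a subscript denotes a sum.

**Theorem 1.** *The pair $R_k=R_{C_k}+R_{S_k}+R_{A_k}$, $k=1,2$, is achievable with strong secrecy if the following conditions hold. For $k=1,2$, every $\mathcal S\subseteq\mathcal T_k$ with $\mathcal S^c=\mathcal T_k\setminus\mathcal S$, and every $B\in\{A_1,A_2,\Sigma\}$,*
$$R_{\mathcal S}+R^x_{\mathcal S}\le I(\mathcal S;Y_k|\mathcal S^c,A_1,A_2,Q),\tag{1}$$
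$$R_{\mathcal S}+R^x_{\mathcal S}+\rho\le I(\mathcal S,A_1,A_2;Y_k|\mathcal S^c,B,Q),\tag{2}$$
$$R_{\mathcal S}+R^x_{\mathcal S}+2\rho\le I(\mathcal S,A_1,A_2;Y_k|\mathcal S^c,Q).\tag{3}$$
*For every $\mathcal S\subseteq\mathcal L\cup\{A_1\}$,*
$$R^x_{\mathcal S}\ge I(\mathcal S;Y_e|\Sigma,Q).\tag{4}$$
*The same is true for finite input alphabets and outputs with additive Gaussian noise.*

*Proof.* We describe the code here and analyze it in Appendix A.

**Codebooks.** Draw $\mathbf Q$ i.i.d. For each $U\in\mathcal L$, draw $2^{nR_U}$ bins of $2^{nR^x_U}$ independent codewords from $\prod_i p(u_i|q_i)$. Draw one uniform binary $n\rho\times nd$ matrix $M$ and two independent uniform dithers $\mathbf D_1,\mathbf D_2\in\mathbb F_2^{nd}$.

**Encoding.** In each layer of $\mathcal L$, the transmitter picks a uniform codeword from the bin named by its message. It also forms $\mathbf A_k=u_kM\oplus\mathbf D_k$ with $u_k\in\mathbb F_2^{n\rho}$. The first $nR_{A_1}$ bits of $u_1$ carry message bits of user 1. In $u_2$, the $nR_{A_2}$ positions that follow the first $nR_{A_1}$ carry message bits of user 2. All other bits of $u_1,u_2$ are uniformly random. The input $\mathbf X_k$ is generated through $p(x_k|c_k,s_k,o_k,a_k)$.

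**Decoding.** Receiver $k$ looks for the unique jointly typical tuple of codewords in the layers $\mathcal T_k\cup\{A_1,A_2\}$. ∎

We make two remarks.

1) Take $d=0$ and $\rho=0$. Then (1)–(3) are the decoding conditions of [1, Theorem 1]. That theorem also requires $R^x_{\mathcal L}=I(\mathcal L;Y_e|Q)$ and $R^x_{\mathcal L\setminus\mathcal S}\le I(\mathcal L\setminus\mathcal S;Y_e|\mathcal S,Q)$. Subtracting gives (4). Hence Theorem 1 contains the region of [1].

2) The gain comes from the conditioning on $\Sigma$ in (4). The sum of the two linear codewords is independent of the messages, so it can be revealed to the eavesdropper at no cost.

The Gaussian analysis needs only the following consequence.

**Corollary 2.** *Let $(V_1,X_1)$ and $(V_2,X_2)$ be independent and take finitely many values. Every nonnegative pair satisfying*
$$R_k\le H(V_k|Y_e)-H(V_k|Y_k),\quad k=1,2,$$
$$R_1+R_2\le H(V_1,V_2|Y_e)-H(V_1|Y_1)-H(V_2|Y_2)$$
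*is achievable with strong secrecy.*

*Proof.* Use only the layers $S_k=V_k$, with $R^x_{S_k}=I(V_k;Y_k)-R_k$. ∎

### C. A Special Case

Let the inputs be binary and let $Y_e=X_1\oplus X_2$. Let $K$ be an i.i.d. state, unknown to the transmitters, equal to $1,2,3$ with probabilities $\frac14,\frac14,\frac12$. Both receivers observe $Y=(K,X_K)$, where $X_3=X_1\oplus X_2$.

**Proposition 3.** *For this channel, $\mathbb C=\{(R_1,R_2)\ge0:R_1+R_2\le\frac12\}$, and Theorem 1 achieves all of it. The largest sum rate in [1, Theorem 1] is $\frac14$.*

*Proof.* Take $d=1$, $X_k=A_k$, and no other layers. Conditions (2) and (3) read $\rho\le\frac34$, $\rho\le\frac12$ and $2\rho\le1$. Condition (4) holds with $R^x_{A_1}=0$. Conversely, Fano's inequality and secrecy give
$$n(R_1+R_2)\le I(W_1,W_2;\mathbf Y|\mathbf Y_e,\mathbf K)+o(n)\le n/2+o(n).$$

Now take a point of the region of [1], and put $V_k=(C_k,S_k,O_k)$. Add the condition for $\mathcal T_1$ at receiver 1 to the condition for $\{S_2,O_1\}$ at receiver 2. The layers are independent given $Q$, so $R_{\mathcal L}+R^x_{\mathcal L}\le I(V_1,V_2;Y|Q)$. Therefore
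$$R_1+R_2\le I(V_1,V_2;Y|Q)-I(V_1,V_2;Y_e|Q).\tag{5}$$

For independent input bits, define
$$\Phi=H(Y_e)-H(Y|K)=\tfrac14\big[2H(X_1\oplus X_2)-H(X_1)-H(X_2)\big].$$
Since $\max_kH(X_k)\le H(X_1\oplus X_2)\le\min\{1,H(X_1)+H(X_2)\}$, we have $0\le\Phi\le\frac14$. The right side of (5) is the average of $\Phi$ given $(V_1,V_2,Q)$ minus its average given $Q$. It is therefore at most $\frac14$. This value is attained by a uniform $S_1=X_1$ with $X_2$ uniform noise. ∎

Theorem 3 of [1] asserts that the maximum of (5) is an outer bound for a class of channels that includes those with $Y_1=Y_2$. Proposition 3 shows that this fails. The proof there treats $W_1$ and $W_2$ as independent given an auxiliary variable that contains channel outputs. We do not use the outer bounds of [1].

## III. The Gaussian Channel

### A. Inner and Outer Bounds

Let
$$Y_r=h_{r1}X_1+h_{r2}X_2+N_r,\qquad r\in\{1,2,e\},$$
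with independent standard Gaussian noises and unit average power constraints. All nodes know the gains. Write
$$h_{rk}=\theta_{rk}2^{\alpha_{rk}},\qquad \theta_{rk}\in[1,2],\quad \alpha_{rk}\in\mathbb R.$$
Constants implied by $O(\cdot)$ are universal.

We measure signals in the eavesdropper's units, $T_k=h_{ek}X_k$, and call amplitude $2^z$ *level* $z$. Define
$$b_k=\alpha_{ek},\qquad \mu_k=\alpha_{ek}-\alpha_{kk},\qquad \nu_k=\alpha_{ek}-\alpha_{\bar kk}.$$
Then
$$Y_e=T_1+T_2+N_e,\qquad Y_k=\beta_k2^{-\mu_k}T_k+\gamma_k2^{-\nu_{\bar k}}T_{\bar k}+N_k,$$
where $\beta_k=\theta_{kk}/\theta_{ek}$ and $\gamma_k=\theta_{k\bar k}/\theta_{e\bar k}$ lie in $[\frac12,2]$. Thus user $k$ can use the levels below $b_k$. Its noise floor is $0$ at the eavesdropper, $\mu_k$ at its own receiver, and $\nu_k$ at the other receiver.

Cut $[0,\min\{b_1,b_2\})$ at $\nu_1$ and $\nu_2$ into at most three *shared zones*. Cut $[\mu_k,\min\{0,b_k\})$ at $\nu_k$ into at most two *private zones* of user $k$. Any of these intervals may be empty.

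An *allocation* selects a top segment $[r-x,r)$, with $0\le x\le r-l$, from each zone $[l,r)$. Let $G$ be the union of the shared segments, $P_k$ the union of user $k$'s private segments, and $L_k=G\cup P_k$. For a set $E$, write $|E|$ for its length and $E(z)=|E\cap[z,\infty)|$. For $s\ge0$, put
$$\kappa_k(s)=s-\big|L_{\bar k}\cap[\nu_{\bar k},\nu_{\bar k}+s)\big|.$$
This measures the interference-free levels among the lowest $s$ levels at receiver $k$. It is nonnegative and nondecreasing.

Let $\mathcal D(\alpha)$ be the set of nonnegative pairs for which some allocation satisfies, for all $s_1,s_2\ge0$ and with $z_k=\mu_k+s_k$,
$$R_k\le\kappa_k(s_k)+L_k(z_k),\qquad k=1,2,\tag{6}$$
$$R_1+R_2\le\kappa_1(s_1)+\kappa_2(s_2)+P_1(z_1)+P_2(z_2)+G(\min\{z_1,z_2\}).\tag{7}$$
In (6), a user obtains its own levels above a cut and the free levels below it. In (7), levels heard by the eavesdropper count only once.

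**Lemma 4.** *$\mathcal D(\alpha)$ is a convex polygon with $O(1)$ vertices, given by a linear program of size $O(1)$. Moreover, $\mathcal D(t\alpha)=t\mathcal D(\alpha)$ for $t>0$.*

*Proof.* Divide the quadrant $s_1,s_2\ge0$ by the line $z_1=z_2$ and by the lines on which $z_k$ or $\nu_{\bar k}+s_k$ is a zone endpoint. For $z$ in a zone $[l,r)$, the selected segment contributes $\min\{x,r-z\}$ to $E(z)$. When it enters $\kappa_k$, with $z=\nu_{\bar k}+s_k$, it contributes $-(x-r+z)^+$. Both expressions are concave in $(x,z)$.

The right sides of (6) and (7) are therefore concave and nonnegative on each cell, so their minima occur at cell vertices. There are $O(1)$ such vertices, and they do not depend on the allocation. Each yields $O(1)$ linear inequalities in the rates and the segment lengths. Projecting onto the rates proves the first claim. The scaling follows from the definition. ∎

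**Theorem 5.** *There is a universal constant $c$ such that the following hold for every $\alpha\in\mathbb R^6$.*

*(a) For all $\theta$, if $(R_1,R_2)\in\mathbb C$, then $\big((R_1-c)^+,(R_2-c)^+\big)\in\mathcal D(\alpha)$.*

*(b) Fix $\theta_{11},\theta_{22},\theta_{e1},\theta_{e2}$ and $\delta\in(0,1)$, and let $g=c+\log(1/\delta)$. For all $(\theta_{12},\theta_{21})\in[1,2]^2$ outside a set of measure at most $\delta$, and all $(R_1,R_2)\in\mathcal D(\alpha)$, the pair $\big((R_1-g)^+,(R_2-g)^+\big)$ is achievable with strong secrecy.*

*Proof.* See Appendices B and C. ∎

In the scheme for (b), user $k$ sends uniform binary digits on the levels $L_k$. The shared digits align at the eavesdropper. The auxiliary variable $V_k$ is a simulated output of receiver $k$, produced with an independent copy of the interference. Given $V_k$, the input still varies in the directions that receiver $k$ cannot distinguish from interference. This variation jams the eavesdropper and costs receiver $k$ only $O(1)$ bits.

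One would like to remove the exceptional set. This is impossible.

**Proposition 6.** *For $\delta\le\frac12$, any $g$ for which Theorem 5(b) holds satisfies $g\ge\frac12\log(1/\delta)-2$. No region depending only on $\alpha$ is within a constant gap of $\mathbb C$ for all gains.*

*Proof.* Let every $\alpha_{rk}$ equal $t\ge0$. The allocation $G=[t/2,t)$ shows that $(t/2,0)\in\mathcal D(\alpha)$. Take $\theta_{11}=\theta_{22}=\theta_{e1}=\theta_{e2}=1$ and $\theta_{12}\in[1,1+2^{-t}]$. Then $Y_1-Y_e$ has power at most 3, so
$$nR_1\le I(W_1;\mathbf Y_1|\mathbf Y_e)+o(n)\le h(\mathbf Y_1-\mathbf Y_e)-h(\mathbf N_1)+o(n)\le\tfrac n2\log3+o(n).$$
These gains have measure $2^{-t}$. Choosing $2^{-t}=2\delta$ proves the first claim. By Theorem 5(b), other gains with the same $\alpha$ achieve $R_1=t/2-O(1)$, which proves the second. ∎

### B. Special Cases

*1) Generalized degrees of freedom.*

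**Corollary 7.** *Fix $\alpha$, and let $\mathbb C_t$ be the secrecy capacity region for the gains $\theta_{rk}2^{t\alpha_{rk}}$, $t=1,2,\dots$. For almost every $\theta$, $\mathbb C_t/t\to\mathcal D(\alpha)$ in Hausdorff distance.*

*Proof.* Apply Theorem 5 with $\delta=1/(2t^2)$, the scaling in Lemma 4, and the Borel–Cantelli lemma. ∎

*2) The wiretap channel with a helper.* When $R_2=0$, (7) follows from (6). So, in the sense of Theorem 5, the secrecy capacity with a helper is within a constant gap of
$$\max_{\text{allocations}}\ \min_{s\ge0}\ \big[\kappa_1(s)+L_1(\mu_1+s)\big].$$
This removes the restrictions on link strengths in [7], [8].

*3) The symmetric channel with a strong eavesdropper.*

**Corollary 8.** *Let $\alpha_{11}=\alpha_{22}=1$, $\alpha_{12}=\alpha_{21}=a\ge0$ and $\alpha_{e1}=\alpha_{e2}\ge1$. The largest sum in $\mathcal D(\alpha)$ is*
$$\begin{cases}1-a/2,&0\le a\le 1/2,\\ (1+a)/2,&1/2\le a\le3/5,\\ 1-a/3,&3/5\le a\le1,\\ 2a/3,&1\le a\le3/2,\\ 1,&a\ge3/2.\end{cases}$$

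*Proof.* There are no private zones, and $\kappa_1=\kappa_2=\kappa$. Shift the levels so that $\mu_k=0$. Then $b_k=1$ and $\nu_k=1-a$. Since $\kappa$ is nondecreasing, (7) reduces to $R_1+R_2\le\min_sf(s)$ with $f(s)=2\kappa(s)+G(s)$. At equal rates this implies (6).

Levels below $1-a$ do not affect $\kappa$, so we select them all. Let $x$ be the length of the remaining top segment. The function $f$ is nonincreasing on $[a-x,a]$ and increasing elsewhere, so its minimum is $\min\{f(0),f(a)\}$. This equals

- $\min\{1-a+x,\ 1-x\}$ for $a\le\frac12$;
- $\min\{1-a+x,\ 2a-x,\ 1+a-2x\}$ for $\frac12\le a\le1$;
- $\min\{x,\ 1,\ 2(a-x)\}$ for $a\ge1$.

Maximizing over $x$ gives the result. ∎

The point $a=1$ recovers the value $2/3$ of [5].

## IV. Conclusions

A shared linear code strictly enlarges the cooperative encoding region. For Gaussian channels, the polygon (6)–(7) approximates the secrecy capacity region at all link strengths, with an exceptional set that cannot be avoided. We have not optimized the constant.

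The exact capacity region of the discrete memoryless channel remains open, since it contains that of the ordinary interference channel. On the exceptional set of Gaussian gains we prove only the outer bound. The multiple access case $Y_1=Y_2$ corresponds to a null set of gains, so Theorem 5(b) does not cover it.

## Appendix A. Proof of Theorem 1

Multiply all rates by $1-\epsilon$, and round the numbers of bits down to integers.

**Reliability.** Averaged over the ensemble, the transmitted codewords are i.i.d. with the chosen distribution. A competing tuple at receiver $k$ is wrong in some layers $\mathcal S\subseteq\mathcal T_k$, and its linear indices differ from the true ones by some $(\Delta_1,\Delta_2)$. Because of the dithers, $M$ is independent of $(\mathbf A_1,\mathbf A_2)$. There are three cases.

- If $\Delta_1=\Delta_2=0$, both linear codewords are correct.
- If $(\Delta_1,\Delta_2)$ is $(0,\Delta)$, $(\Delta,0)$ or $(\Delta,\Delta)$ with $\Delta\ne0$, then $\mathbf A_1$, $\mathbf A_2$ or $\boldsymbol\Sigma$, respectively, is correct. Given that sequence, the competing pair is uniform and independent of the true pair. Each form has fewer than $2^{n\rho}$ members.
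- Otherwise $\Delta_1,\Delta_2$ are linearly independent, so the competing pair is uniform and independent of the true pair. There are fewer than $2^{2n\rho}$ such pairs.

The usual joint typicality estimate and the union bound give (1), (2) and (3), respectively. Whenever a class of competitors is nonempty, its inequality is strict after the scaling. Hence the error probability vanishes. Gaussian outputs are first quantized finely enough to keep these inequalities strict.

**Leakage.** Let $W=(W_1,W_2)$, let $\mathcal C$ denote the codebooks together with $\mathbf Q$, and put $\sigma=u_1\oplus u_2$. At every position, at least one of $u_1,u_2$ has a fresh random bit, so $\sigma$ is independent of $W$.

Given $(W,\sigma)$, the last $nR^x_{A_1}$ bits of $u_1$ are uniform and its other bits are fixed. The corresponding codewords $\mathbf A_1$ are uniform and pairwise independent, even given $\boldsymbol\Sigma=\sigma M\oplus\mathbf D_1\oplus\mathbf D_2$. Thus the eavesdropper, given $\boldsymbol\Sigma$, faces seven independent layers $\mathcal L\cup\{A_1\}$, each with pairwise independent codewords. Moreover,
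$$I(W;\mathbf Y_e|\mathcal C)\le I(W;\mathbf Y_e|\mathcal C,\sigma)\le\mathbb E\,D\big(p(\mathbf y_e|\mathcal C,\sigma,W)\,\big\|\,p^n(\mathbf y_e|\boldsymbol\Sigma,\mathbf Q)\big).$$

The first density is the average of the channel law over all tuples of randomization indices. Condition on the transmitted codewords, $\boldsymbol\Sigma$, $\mathbf Q$ and $\mathbf Y_e$, and move the remaining expectation inside the logarithm by Jensen's inequality. A tuple that agrees with the transmitted one exactly on $\mathcal S$ has expected likelihood $p^n(\mathbf Y_e|\mathbf U_{\mathcal S},\boldsymbol\Sigma,\mathbf Q)$, where $\mathbf U_{\mathcal S}$ denotes the transmitted codewords in $\mathcal S$. Such tuples form at most a fraction $2^{-nR^x_{\mathcal S}}$ of all tuples. Hence
$$I(W;\mathbf Y_e|\mathcal C)\le\mathbb E\log\Big(1+\sum_{\mathcal S\ne\emptyset}2^{\,\imath_{\mathcal S}-nR^x_{\mathcal S}}\Big),\qquad \imath_{\mathcal S}=\log\frac{p^n(\mathbf Y_e|\mathbf U_{\mathcal S},\boldsymbol\Sigma,\mathbf Q)}{p^n(\mathbf Y_e|\boldsymbol\Sigma,\mathbf Q)}.\tag{8}$$

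Each $\imath_{\mathcal S}$ is a sum of i.i.d. integrable terms with mean $I(\mathcal S;Y_e|\Sigma,Q)$. By (4) and the law of large numbers in $L^1$, the bound (8) is at most $n\epsilon\bar R+o(n)$, where $\bar R$ is the total randomization rate before scaling. So there are codes whose rates approach $(R_1,R_2)$ and whose error probabilities and normalized leakage vanish.

**Strong secrecy.** Suppose first that the rates actually used satisfy (4) strictly for every nonempty set of the layers in use. For $0<\tau\le1$, we have $\ln(1+\sum x_j)\le\tau^{-1}\sum x_j^\tau$. The single-letter information densities are bounded above, because the layers have finite alphabets. Hence $\mathbb E\,2^{\tau(\imath_{\mathcal S}-nR^x_{\mathcal S})}$ decays exponentially for small $\tau$, and so does (8).

In general, fix a code of length $n$ from the previous step, with leakage at most $n\eta$ and error probabilities at most $\eta$. Regard it as one use of a memoryless channel from $(W_1,W_2)$ to $(\hat W_1,\hat W_2,\mathbf Y_e)$. On this channel, use only the layers $S_k=W_k$, each with randomization rate $n\eta+1$. Then (4) is strict. By Fano's inequality, user $k$ loses a rate that tends to zero, per original channel use, as $\eta\to0$ and $n\to\infty$. A user with rate zero has no message and needs no layer. Markov's inequality then gives one codebook with both vanishing error and vanishing leakage. ∎

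## Appendix B. Proof of Theorem 5(a)

Fix a code with normalized leakage at most 1 and with $\frac1nH(W_k|\mathbf Y_k)\le1$. We construct an allocation from this code.

**Level profiles.** Let $\mathbf U_k(z)=2^{-z}\mathbf T_k+\mathbf N'_k$, with fresh independent standard Gaussian noises. Define
$$\phi_k(z)=\tfrac1nI(\mathbf X_k;\mathbf U_k(z)),\qquad m_k(z)=\tfrac1nI(W_k;\mathbf U_k(z)),$$
$$\psi(z)=\tfrac1nI\big(\mathbf X_1,\mathbf X_2;2^{-z}(\mathbf T_1+\mathbf T_2)+\mathbf N\big).$$

Increasing $z$ degrades these channels. Hence $\phi_k$, $m_k$, $\psi$ and $\phi_k-m_k=\frac1nI(\mathbf X_k;\mathbf U_k(z)|W_k)$ are nonincreasing. By the power constraint, they tend to 0 as $z\to\infty$, and $\phi_k(b_k)\le\frac12\log5$.

We have $n\phi_k(z)=h(\mathbf T_k+2^z\mathbf N)-h(\mathbf N)-nz$, and the first term is nondecreasing in $z$. So $\phi_k$ is 1-Lipschitz, and the same argument applies to $\psi$. For an interval $I=[z,z')$, put $F_k(I)=\phi_k(z)-\phi_k(z')$. Then
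$$0\le m_k(z)-m_k(z')\le F_k(I)\le|I|.\tag{9}$$

**The allocation.** In a private zone $I$ of user $k$, select length $F_k(I)$. In a shared zone $I$, select length $\min\{F_1(I),F_2(I)\}$.

Consider a zone $I=[l,r)$ of user $k$, shared or private, with selected length $x\le F_k(I)$. For $t\in I$, (9) gives
$$|L_k\cap[l,t)|=(x-(r-t))^+\le F_k([l,t)).$$
No zone of user $k$ straddles $\nu_k$. Summing over zones therefore gives
$$|L_k\cap[\nu_k,t)|\le F_k([\nu_k,t)),\qquad t\ge\nu_k.\tag{10}$$

In a private zone, $F_k([z,r))\le\min\{x,r-z\}$, which is the selected length above $z$. Together with (9) and $\phi_k(b_k)=O(1)$, this gives
$$m_k(z)\le P_k(z)+m_k(z^+)+O(1),\qquad z\ge\mu_k.\tag{11}$$

**Decoding.** Fix $s\ge0$. Write $\mathbf U_1=\mathbf U_1(\mu_1+s)$ and $\mathbf U_2=\mathbf U_2(\nu_2+s)$. Since $\mathbf U_2$ is independent of $(W_1,\mathbf U_1)$,
$$I(W_1;\mathbf Y_1)\le nm_1(\mu_1+s)+h(\mathbf Y_1|\mathbf U_1,\mathbf U_2)-h(\mathbf Y_1|\mathbf U_1,\mathbf U_2,W_1).$$

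The vector $\mathbf Y_1-2^s(\beta_1\mathbf U_1+\gamma_1\mathbf U_2)$ is Gaussian noise of variance at most $9\cdot4^s$. So the first entropy is at most $h(\mathbf N_1)+n(s+\log3)$.

Conditioning also on $\mathbf X_1$ shows that the second entropy is at least
$$h(\mathbf N_1)+I(\mathbf X_2;\gamma_12^{-\nu_2}\mathbf T_2+\mathbf N_1|\mathbf U_2)\ge h(\mathbf N_1)+n\big[\phi_2(\nu_2+1)-\phi_2(\nu_2+s)\big].$$
The bracket is at least $F_2([\nu_2,\nu_2+s))-1$. By (10) and symmetry,
$$R_k\le m_k(\mu_k+s)+\kappa_k(s)+O(1),\qquad k=1,2.\tag{12}$$

**Secrecy.** Let $z<z'$. Realize the outputs $\mathbf Z,\mathbf Z'$ that define $\psi(z),\psi(z')$ so that $\mathbf Z'$ is a scaled version of $\mathbf Z$ plus independent noise. Then
$$n[\psi(z)-\psi(z')]=I(\mathbf X_1,\mathbf X_2;\mathbf Z|\mathbf Z')\ge I(\mathbf X_k;\mathbf Z|\mathbf Z',\mathbf X_{\bar k})=nF_k([z,z'))\tag{13}$$
for both $k$.

Now let $z\ge0$, write $\mathbf U_k=\mathbf U_k(z)$, and put $\mathbf S=\mathbf U_1+\mathbf U_2$. This sum is a stochastically degraded version of $\mathbf Y_e$, so $I(W_1,W_2;\mathbf S)\le n$. Therefore
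$$\begin{aligned}n[m_1(z)+m_2(z)]&=I(W_1,W_2;\mathbf U_1,\mathbf U_2)\\&\le n+I(\mathbf X_1,\mathbf X_2;\mathbf U_1,\mathbf U_2|\mathbf S)\\&=n\big[1+\phi_1(z)+\phi_2(z)-\psi(z+\tfrac12)\big].\end{aligned}$$

Replace $\psi(z+\frac12)$ by $\psi(z)$ at a cost of $\frac12$. Partition $[z,\infty)$ into its intersections with the shared zones and one final half-line. By (13), each piece $I$ contributes at most $\min\{F_1(I),F_2(I)\}$ to $\phi_1(z)+\phi_2(z)-\psi(z)$. Within a shared zone this is at most $|G\cap I|$. On the half-line, which lies above $\min\{b_1,b_2\}$, it is $O(1)$. Hence
$$m_1(z)+m_2(z)\le G(z)+O(1),\qquad z\ge0.\tag{14}$$

**Conclusion.** Substitute (11) into (12). Applying (14) at $z=z_k^+$ gives (6) up to $O(1)$. Adding the two instances and applying (14) at $z=(\min\{z_1,z_2\})^+$ gives (7) up to $O(1)$, because each $m_k$ is nonincreasing. The allocation does not depend on $s_1,s_2$, and the right sides of (6) and (7) are nonnegative. Part (a) follows. ∎

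## Appendix C. Proof of Theorem 5(b)

Fix an allocation. Let $r_k$ and $r_{12}$ be the minima of the right sides of (6) and (7), and put $\ell_k=L_k(\nu_k)$.

**Inputs.** Let $\Lambda_k=\{i\in\mathbb Z:[i,i+1)\subseteq L_k\}$ and
$$T_k=\sum_{i\in\Lambda_k}2^iB_{k,i},$$
with independent uniform bits $B_{k,i}$. Then $0\le T_k<2^{b_k}$, so $|X_k|\le1$.

Each $\Lambda_k$ consists of at most five runs of consecutive integers. The number of its elements in any interval differs by $O(1)$ from the length of $L_k$ in that interval. The nonnegative parts of $\Lambda_1$ and $\Lambda_2$ coincide. We use two facts.

*(F1) An interval of length $O(2^z)$ contains $T_k$ with probability $O(2^{-L_k(z)})$. The same holds for the fractional part of $T_k$, with $P_k$ in place of $L_k$.*

To see this, fix the digits below $z$. The other digits produce distinct, equally likely multiples of $2^{\lceil z\rceil}$.

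*(F2) A nonzero difference $\Delta$ of two values of $T_k$ satisfies $2^{l-1}<|\Delta|<2^r$ for some maximal run $\{l,\dots,r-1\}$ of $\Lambda_k$.*

Take the highest run on which the digits differ. It contributes a nonzero multiple of $2^l$, and the lower runs contribute less than $2^{l-1}$.

**Auxiliary variables.** Let $T'_1,T'_2$ be independent copies of $T_1,T_2$, and set
$$V_k=\big\lfloor\beta_k2^{-\mu_k}T_k+\gamma_k2^{-\nu_{\bar k}}T'_{\bar k}\big\rfloor.$$
The pairs $(V_1,X_1)$ and $(V_2,X_2)$ are independent, so Corollary 2 applies.

A run of $j$ digits has fewer than $2^{j+1}$ differences. So the part of $T'_{\bar k}-T_{\bar k}$ coming from digits $i\ge\nu_{\bar k}$ takes $O(2^{\ell_{\bar k}})$ values. Given that part, $Y_k$ and $\lfloor N_k\rfloor$, only $O(1)$ values of $V_k$ are possible. Hence
$$H(V_k|Y_k)\le\ell_{\bar k}+O(1).\tag{15}$$

Let $J=\lfloor T_1\rfloor+\lfloor T_2\rfloor$. The shared digits coincide and form at most three runs, so $H(J)\le|G|+O(1)$. Also $Y_e-J-N_e\in[0,2)$, so $I(T_1,T_2;Y_e|J)=O(1)$. For $V$ equal to $V_1$, $V_2$ or $(V_1,V_2)$, it follows that
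$$H(V|Y_e)\ge H(V|J)-I(V;Y_e|J)\ge H(V,J)-|G|-O(1).\tag{16}$$

It remains to bound $H(V,J)$ from below. Entropy is at least $-\log$ of the probability that two independent copies agree. We estimate this collision probability on average over independent uniform $\theta_{12},\theta_{21}\in[1,2]$.

Let $\Delta'$ be the difference of two independent copies of $T_{\bar k}$. For real $d$, define
$$\pi_k(d)=\Pr\Big\{\big|\beta_k2^{-\mu_k}d+\gamma_k2^{-\nu_{\bar k}}\Delta'\big|<1\Big\},$$
where the probability is over $\Delta'$ and $\theta_{k\bar k}$.

**Lemma 9.** *There is a set $\Gamma_k\subset[0,\infty)$ of at most six points such that, for every $d$,*
$$\pi_k(d)\le O(1)\sum_{s\in\Gamma_k}2^{-\ell_{\bar k}-\kappa_k(s)}\,\mathbf 1\{|d|\le8\cdot2^{\mu_k+s}\}.$$

*Proof.* Write $\mu=\mu_k$, $\nu=\nu_{\bar k}$ and $y=\beta_k2^{-\mu}|d|$. Let $\Gamma_k$ consist of $0$ and the numbers $(r-\nu)^+$, where $\{l,\dots,r-1\}$ ranges over the maximal runs of $\Lambda_{\bar k}$.

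If $y\le2$, the event forces $|\Delta'|\le6\cdot2^\nu$. By (F1), $\pi_k(d)=O(2^{-\ell_{\bar k}})$, and the term $s=0$ suffices.

Otherwise write $y=2^t$ with $t>1$. The event forces
$$y/4<2^{-\nu}|\Delta'|<3y.\tag{17}$$
By (F1), this has probability $O(2^{-L_{\bar k}(\nu+t)})$. For each such $\Delta'$, the event confines $\gamma_k$ to an interval of length at most $8/y$, and $\gamma_k$ has density at most 2. Thus
$$\pi_k(d)=O\big(2^{-L_{\bar k}(\nu+t)-t}\big)=O\big(2^{-\ell_{\bar k}-\kappa_k(t)}\big).$$

If $\pi_k(d)>0$, then (17) and (F2) give a run with $l-3<\nu+t<r+2$. Take $s=(r-\nu)^+$. Then $t<s+2$, so $|d|\le8\cdot2^{\mu+s}$. Finally, $\kappa_k(s)\le\kappa_k(t)+3$. For $s\le t$ this holds by monotonicity, and for $s>t$ it holds because $[l,r)\subseteq L_{\bar k}$. ∎

**Collision probabilities.** Take two independent copies of $(T_1,T_2,T'_1,T'_2)$. Let $\Delta_k$ be the difference between the two values of $T_k$, and let $\mathcal E$ be the event that the two values of $J$ agree.

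The two values of $V_k$ can agree only if the event defining $\pi_k(\Delta_k)$ occurs. Given both copies of $(T_1,T_2)$, the events for $k=1$ and $k=2$ are independent, since they involve different primed variables and different cross gains. The averaged collision probabilities of $(V_k,J)$ and $(V_1,V_2,J)$ are therefore at most
$$\mathbb E\big[\mathbf 1_{\mathcal E}\,\pi_k(\Delta_k)\big]\qquad\text{and}\qquad\mathbb E\big[\mathbf 1_{\mathcal E}\,\pi_1(\Delta_1)\pi_2(\Delta_2)\big].\tag{18}$$

Fix the first copy. By (F1), $|\Delta_k|\le8\cdot2^{z_k}$ has probability $O(2^{-L_k(z_k)})$. Given the second copy of $T_k$, the event $\mathcal E$ determines the second copy of $\lfloor T_{\bar k}\rfloor$, which has probability $O(2^{-|G|})$. Hence
$$\Pr\{\mathcal E,\ |\Delta_k|\le8\cdot2^{z_k}\}=O\big(2^{-|G|-L_k(z_k)}\big).\tag{19}$$

The further condition $|\Delta_{\bar k}|\le8\cdot2^{z_{\bar k}}$ confines the fractional part of that copy of $T_{\bar k}$, which is independent of its integer part. By (F1), this contributes a factor $O(2^{-P_{\bar k}(z_{\bar k})})$. Choosing $k$ so that $z_k\le z_{\bar k}$, we obtain
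$$\Pr\{\mathcal E,\ |\Delta_1|\le8\cdot2^{z_1},\ |\Delta_2|\le8\cdot2^{z_2}\}=O\big(2^{-|G|-P_1(z_1)-P_2(z_2)-G(\min\{z_1,z_2\})}\big).\tag{20}$$

Insert Lemma 9 into (18), and apply (19) and (20) with $z_k=\mu_k+s_k$. There are at most 36 terms, and the right sides of (6) and (7) appear in their exponents. The two quantities in (18) are therefore
$$O\big(2^{-|G|-\ell_{\bar k}-r_k}\big)\qquad\text{and}\qquad O\big(2^{-|G|-\ell_1-\ell_2-r_{12}}\big).$$

By Markov's inequality, outside a set of $(\theta_{12},\theta_{21})$ of measure at most $3\eta$, none of the three collision probabilities exceeds its mean by more than a factor $1/\eta$. For these gains, (15) and (16) give
$$H(V_k|Y_e)-H(V_k|Y_k)\ge r_k-\log(1/\eta)-O(1),\qquad k=1,2,$$
$$H(V_1,V_2|Y_e)-H(V_1|Y_1)-H(V_2|Y_2)\ge r_{12}-\log(1/\eta)-O(1).$$

**Conclusion.** By Lemma 4, $\mathcal D(\alpha)$ has $N=O(1)$ vertices. Choose an allocation for each vertex, take $\eta=\delta/(3N)$, and discard the union of the exceptional sets. This union has measure at most $\delta$.

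Let $(R_1,R_2)$ be a vertex, and let $g=c+\log(1/\delta)$ with $c$ a sufficiently large universal constant. If both rates exceed $g$, Corollary 2 achieves $(R_1-g,R_2-g)$. If only $R_k$ exceeds $g$, replace $V_{\bar k}$ by a constant while keeping the distribution of $X_{\bar k}$. Corollary 2 then achieves rate $R_k-g$ for user $k$. If neither rate exceeds $g$, there is nothing to prove.

Time sharing between the vertices, together with the convexity of $x\mapsto(x-g)^+$, extends the conclusion to all of $\mathcal D(\alpha)$. ∎
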